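\documentclass{siamltex}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RM}{{\mathcal R}}
\newcommand{\CV}{{\mathcal C}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,{\rm d}}

\title{The widest spectral gaps of periodic high-contrast composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how wide a spectral gap of a periodic composite can be when the stiffnesses of its components differ by a large factor $\delta^{-1},$ their densities are equal, and the geometry is arbitrary. For scalar waves, the largest ratio of the two edges of a gap is of exact order $\delta^{-1/2}$ in every dimension, so no geometry improves on a one-dimensional medium by more than a constant factor. For three-dimensional elasticity the answer is different: the exact order is $\delta^{-1}.$ The composites that attain it are space-filling mechanisms. Their limit energy vanishes on a space of Bloch waves of fixed finite dimension, and satisfies a Poincar\'e-type inequality on the orthogonal complement, uniformly in the quasimomentum.
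\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{WIDEST GAPS OF HIGH-CONTRAST COMPOSITES}{WIDEST GAPS OF HIGH-CONTRAST COMPOSITES}

\section{Introduction}

\subsection{The context of the question}

A periodic mixture of a stiff and a soft material may have intervals of frequencies at which no wave propagates. For scalar equations this was proved for thin walls in \cite{FK} and for soft inclusions in \cite{HL}, \cite{Zh}. Cherednichenko, Cooper and Guenneau \cite{CCG} treated the one-dimensional case, where the stiff component is disconnected. They found a limit spectrum with infinitely many gaps and proposed such structures as band-gap materials. Further work has provided resolvent estimates \cite{CC}, gaps at explicit finite contrast \cite{LV}, and gaps at prescribed positions when the density also varies \cite{Kh}. Elastic composites are studied in \cite{AGMR}, \cite{AKL}, \cite{LP}, and components that are soft only for some deformations in \cite{Smy}, \cite{KS}, \cite{CK}.

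These works start from a class of geometries and describe the spectrum. In design the materials are given and the geometry is free, and the first question is how wide a gap one can obtain. Optimality results are available in one dimension \cite{Os}, and computable bounds for particular gaps of planar photonic crystals are given in \cite{RT}. For elastic waves the question has been pursued by numerical optimisation \cite{SJ}, \cite{LYGS}. The computations of \cite{LYGS}, in which the density varies as well, give narrower gaps as the dimension increases.

In the present article we answer the question up to constant factors, over all lattices, all geometries and all gaps, for components of equal density and stiffness ratio $\delta^{-1}.$ The largest ratio of the edges of a gap is of order $\delta^{-1/2}$ for scalar waves in any dimension (Theorem \ref{thm:scalar}), and of order $\delta^{-1}$ for elastic waves in three dimensions (Theorem \ref{thm:elastic}). We are not aware of an earlier scalar upper bound better than $\delta^{-1}$ in this generality, or of an elastic composite of constant density that exceeds the order $\delta^{-1/2}.$

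\subsection{Problem setup}

We consider the self-adjoint operators in $L^2$ given by the forms
\begin{equation}\label{forms}
\int_{\R^d}A\nabla u\cdot\overline{\nabla u}\dd x\qquad\mbox{and}\qquad
\int_{\R^3}Ae(u):\overline{e(u)}\dd x
\end{equation}
on $H^1(\R^d)$ and $H^1(\R^3;{\mathbb C}^3),$ where $e(u)=(\nabla u+\nabla u^\top)/2.$ We refer to these as the scalar and the elastic case. The coefficient $A(x)$ is a real symmetric linear map of $\R^d,$ or of the space of symmetric matrices, respectively. It is measurable, periodic with respect to some lattice $\Gamma,$ and satisfies
\begin{equation}\label{contrast}
\delta I\le A(x)\le I,\qquad 0<\delta<1.
\end{equation}
We speak of a {\it two-component} medium if $A=(\delta\chi_0+\chi_1)I,$ where $\chi_0,\chi_1$ are the indicator functions of complementary sets.

Let $H^1_\theta$ be the space of $u\in H^1_{\rm loc}$ with $u(x+z)=\exp(2\pi{\rm i}\theta\cdot z)u(x)$ for $z\in\Gamma.$ Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of (\ref{forms}) on $H^1_\theta,$ with integration over one cell. The spectrum is the union of their ranges, and a gap is a non-empty interval $(\lambda_-,\lambda_+)$ with
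\[
\lambda_-=\max_\theta\lambda_n(\theta),\qquad\lambda_+=\min_\theta\lambda_{n+1}(\theta)
\]
for some $n.$ We measure it by the ratio $\lambda_+/\lambda_-,$ which is unchanged when the period is rescaled. Each $\lambda_k(\theta)$ lies between $\delta$ and $1$ times its counterpart for $A=I,$ and the latter operator has no gaps. Therefore
\begin{equation}\label{trivial}
\lambda_+/\lambda_-\le\delta^{-1}.
\end{equation}

We write $Q=[0,1]^d.$ The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\delta,$ $\theta$ and the functions being estimated, and $X\asymp Y$ means $X\lesssim Y\lesssim X.$ Inequalities are proved for real fields, and extend to complex ones by taking real and imaginary parts.

\subsection{Our strategy}

In the scalar case (Section \ref{sec:scalar}) we use nonlinear functions of the eigenfunctions below the gap as test functions. If the gap is wide, this forces those eigenfunctions to be almost piecewise constant. The isoperimetric inequality then bounds their energy from below. The map formed by the low eigenfunctions is familiar from spectral partitioning \cite{LOT}, and the last step resembles the argument of Modica and Mortola \cite{MM}.

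The strain $e(u)$ obeys no chain rule, and in Section \ref{sec:elastic} we show that the conclusion fails for elasticity. We construct a degenerate medium whose zero-energy Bloch waves form a space $V(\theta)$ of constant finite dimension. The central statement, Proposition \ref{prop:main}, is a Poincar\'e-type inequality on $V(\theta)^\perp$ that is uniform in $\theta.$ An inequality of this kind is also the key to \cite{CCG}. There $V(\theta)$ is infinite-dimensional, because it contains every function supported in the soft component. Here that must be avoided, so the mechanism has to fill space and leave no room for soft inclusions.

The building blocks are extremal materials in the sense of Milton and Cherkaev \cite{MC}, which are soft for some strains and stiff for the others. Stiff fibres were used to build mechanisms inside a continuum by Camar-Eddine and Seppecher \cite{CS}, with no restriction on the contrast. Our construction keeps the contrast under control.

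\section{Gap analysis for scalar waves}\label{sec:scalar}

In this section all constants depend on $d$ only.

\begin{theorem}\label{thm:scalar}
For each $d\ge1$ there are $c,C>0$ with the following properties. Every gap of a periodic scalar medium satisfying (\ref{contrast}) has $\lambda_+/\lambda_-\le C\delta^{-1/2}.$ For every $\delta\le c$ there is a two-component medium with a gap for which $\lambda_+/\lambda_-\ge c\delta^{-1/2}.$
\end{theorem}

\begin{proof}
Put $\eta=\lambda_-/\lambda_+.$ For the upper bound we may assume that $\eta\le1/656.$ Consider the operator on the torus $\T=\R^d/L\Gamma,$ for a large integer $L.$ It has $N=nL^d$ eigenvalues in $[0,\lambda_-],$ and the others are at least $\lambda_+.$ The number $\nu=N/|\T|$ does not depend on $L.$ Comparing the $(N+1)$th eigenvalue with that of the Laplacian and letting $L\to\infty,$ we obtain
\begin{equation}\label{weyl}
\lambda_+\lesssim\nu^{2/d}.
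\end{equation}

Let $\Psi=(\psi_1,\dots,\psi_N)$ consist of real orthonormal eigenfunctions below the gap, and let $P$ be the orthogonal projection onto their span. Set
\[
p(x,y)=\Psi(x)\cdot\Psi(y),\qquad m(x)=|\Psi(x)|^2=\int_\T p(x,y)^2\dd y .
\]
Since constants are eigenfunctions, $m>0.$ Define $G:\R^N\to L^2\bigl((0,\infty);\R^{N\times N}\bigr)$ by $G(\xi)(s)=\sqrt2\exp(-s|\xi|^2)\,\xi\otimes\xi.$ Then
\[
\langle G(\xi),G(\zeta)\rangle=\frac{2(\xi\cdot\zeta)^2}{|\xi|^2+|\zeta|^2},\qquad
\|G(\xi)-G(\zeta)\|^2=\frac{|\xi-\zeta|^2|\xi+\zeta|^2}{|\xi|^2+|\zeta|^2}\le2|\xi-\zeta|^2 .
\]
Hence the total energy of the components of $g=G\circ\Psi$ is at most $2N\lambda_-,$ and so $\|g\|^2-\|Pg\|^2\le2\eta N.$ Moreover, $\|g\|^2=N=\iint p^2$ and $\|Pg\|^2=\iint p(x,y)\langle g(x),g(y)\rangle.$ In terms of the probability measure ${\rm d}\mu=N^{-1}m\dd x,$ this gives
\begin{equation}\label{hbound}
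\int_\T h\dd\mu\le2\eta,\qquad
h(x):=\frac1{m(x)}\int_\T p(x,y)^2\,\frac{|\Psi(x)-\Psi(y)|^2}{m(x)+m(y)}\dd y .
\end{equation}

Next, put
\[
f_x(y)=\frac{|\Psi(y)-\Psi(x)|}{|\Psi(x)|},\qquad D(x)=\int_{\{f_x\le1/2\}}|\nabla\Psi|^2\dd y .
\]
If $f_x(y)\le1/2$ then $p(x,y)\ge m(x)/2$ and $m(y)\le9m(x)/4,$ so that $m(x)\le9p(x,y)^2/m(y).$ Integrating first in $x,$ we find
\begin{equation}\label{Dbound}
\int_\T D\dd\mu\le\frac9N\int_\T|\nabla\Psi|^2\dd y\le\frac{9\lambda_-}\delta .
\end{equation}
Clearly $\mu\{m<\nu/4\}\le1/4.$ By (\ref{hbound}), (\ref{Dbound}) and Markov's inequality, we can fix a point $x$ at which
\[
m\ge\nu/4,\qquad h\le8\eta\le1/82,\qquad D\le36\lambda_-/\delta .
\]

Write $f=f_x.$ Where $f>1/4,$ the last fraction in (\ref{hbound}) is at least $f^2/(1+(1+f)^2)\ge1/41.$ Thus $\int_{\{f>1/4\}}p^2\dd y\le41mh\le m/2.$ Using $|p-m|\le mf$ and $\int p^2\dd y=m,$ we infer that
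\[
\bigl|\{f\le\tfrac14\}\bigr|\ge\frac1{4m},\qquad
\bigl|\{f\le\tfrac12\}\bigr|\le\frac4m\le\frac{16}\nu,\qquad
\bigl|\{\tfrac14<f\le\tfrac12\}\bigr|\le\frac{164\,h}m .
\]
For large $L,$ subsets of $\T$ of measure at most $16/\nu$ satisfy the Euclidean isoperimetric inequality with a constant depending on $d$ only. (Apply the Sobolev inequality to the periodic indicator function, multiplied by a cut-off at the scale $L.$) The co-area formula now yields
\[
m^{-(d-1)/d}\lesssim\int_{\{1/4<f\le1/2\}}|\nabla f|\dd y\lesssim\Bigl(\frac hm\Bigr)^{1/2}\Bigl(\frac Dm\Bigr)^{1/2}.
\]
Together with (\ref{weyl}), this gives $\lambda_+\lesssim m^{2/d}\lesssim hD\lesssim\eta\lambda_-/\delta.$ Hence $\eta^{-2}\lesssim\delta^{-1},$ as claimed.

For the lower bound we use thin walls, as in \cite{FK}. For $d=1$ this is the medium of \cite{CCG} with a thin soft layer. Let the stiff component be $\Z^d+Q_1,$ where $Q_1=[\sqrt\delta,1-\sqrt\delta]^d.$ The test function $\min\{1,\delta^{-1/2}\dist(x,\partial Q)\}$ shows that $\lambda_1(\theta)\lesssim\sqrt\delta.$ Integration across the wall and the trace inequality on $Q_1$ give
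\[
\|u\|^2_{L^2(Q)}\lesssim\|u\|^2_{H^1(Q_1)}+\delta\|\nabla u\|^2_{L^2(Q\setminus Q_1)}.
\]
Applying this to functions with zero mean on $Q_1,$ we obtain $\lambda_2(\theta)\gtrsim1.$
\end{proof}

\section{Spectral behaviour of elastic composites}\label{sec:elastic}

\subsection{The main result}

In elasticity the bound (\ref{trivial}) is attained up to a constant.

\begin{theorem}\label{thm:elastic}
There are $c,C>0$ and $N\in{\mathbb N}$ such that for every $\delta\le c$ there is a $\Z^3$-periodic two-component elastic medium with
\[
\lambda_N(\theta)\le C\delta,\qquad\lambda_{N+1}(\theta)\ge c\qquad\mbox{for all }\theta .
\]
Consequently, the supremum of $\lambda_+/\lambda_-$ over all gaps of all periodic elastic media satisfying (\ref{contrast}) is of exact order $\delta^{-1}$ as $\delta\to0.$
\end{theorem}

From now on $\Gamma=\Z^3.$ Let $W(x,\cdot)$ be a measurable periodic family of quadratic forms on symmetric matrices. We call it {\it extremal} if, for some $\kappa>0$ and almost every $x,$ it is of one of the following types:
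\begin{itemize}
\item[(W1)] $|E|^2;$
\item[(W2)] $\dist(E,\R E_0)^2,$ where $|\det E_0|\ge\kappa|E_0|^3>0;$
\item[(W3)] $\sum_j|\tau_j\cdot E\tau_j|^2,$ with three or four unit vectors $\tau_j,$ any three of which have determinant at least $\kappa$ in modulus.
\end{itemize}
Type (W2) has a single soft strain, and type (W3) describes fibres along the directions $\tau_j.$ We write ${\mathfrak a}(u;\Omega)=\int_\Omega W(x,e(u))\dd x.$ The proof of the theorem rests on the following statement.

\begin{proposition}\label{prop:main}
There are an extremal density $W,$ an integer $N,$ and $N$-dimensional spaces $V(\theta)\subset H^1_\theta$ such that, uniformly in $\theta,$
\begin{gather}
{\mathfrak a}(v;Q)=0,\qquad\|v\|_{H^1(Q)}\lesssim\|v\|_{L^2(Q)}\qquad\forall v\in V(\theta),\label{mech}\\
\min_{v\in V(\theta)}\|u-v\|^2_{L^2(Q)}\lesssim{\mathfrak a}(u;Q)\qquad\forall u\in H^1_\theta .\label{poincare}
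\end{gather}
\end{proposition}

Extremal densities can be produced from two components with no loss in the order of the contrast. This is the content of the next lemma, which is proved in Appendix A.

\begin{lemma}\label{lem:real}
Let $W$ be extremal, and let $\mu_k(\theta)$ be the eigenvalues on $H^1_\theta$ for the energy density $W(x,E)+\delta|E|^2.$ There is $C=C(\kappa)$ such that, for all $\delta\in(0,1)$ and $k_0\in{\mathbb N},$ some $\Z^3$-periodic two-component medium satisfies
\[
C^{-1}\mu_k(\theta)-\delta\le\lambda_k(\theta)\le C\mu_k(\theta)+\delta\qquad\mbox{for all }\theta\mbox{ and }k\le k_0 .
\]
\end{lemma}

By the min-max principle, (\ref{mech}) gives $\mu_N(\theta)\lesssim\delta$ and (\ref{poincare}) gives $\mu_{N+1}(\theta)\gtrsim1.$ Theorem \ref{thm:elastic} then follows from Lemma \ref{lem:real} and (\ref{trivial}). It remains to prove the proposition.

\subsection{Geometry of the mechanism}

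Let $\RM$ be the six-dimensional space of rigid motions $\rho(x)=b+\omega\times x.$ For $\rho\in\RM,$ the product $\rho(x)\cdot\tau$ is constant on every line with direction $\tau.$ A rigid motion that vanishes at three non-collinear points is zero.

Let $\Sigma$ be the union of the faces of the cubes $z+Q,$ $z\in\Z^3.$ Let $\Pi$ project each cube onto its boundary, radially from its centre. For a face $F$ we denote by $p_\pm$ the centres of the two adjacent cubes. For a convex set $\Delta\subset F,$ we denote by $\wh\Delta$ the union of the two cones with base $\Delta$ and apexes $p_\pm.$ The double cones over the three faces of $Q$ that contain the origin form a periodicity cell.

A continuous piecewise affine map $R:\Sigma\to\RM$ defines the displacement
\[
U[R](x)=R(\Pi x)(x).
\]
Near a centre $p$ its gradient is $O(|x-p|^{-1}),$ so $U[R]\in H^1_{\rm loc}(\R^3).$ We use the same notation when $R$ is defined on part of $\Sigma.$ For a segment $I\subset F,$
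\begin{equation}\label{trace}
U[R]=0\ \mbox{ on }\wh I\qquad\Longrightarrow\qquad R=0\ \mbox{ on }I .
\end{equation}
Indeed, $R(y)$ then vanishes at $y,$ $p_+$ and $p_-,$ and these points are collinear for at most one $y\in I.$

For every edge of the lattice we fix a basis of $\RM.$ This choice, and those below, are made for the three edges or faces of $Q$ at the origin. They are then transported by lattice translations, which act on $\RM$ by $\rho\mapsto\rho(\cdot-z).$ Divide each edge into eight equal segments. Given values in $\RM$ at its ends, there is exactly one continuous function on the edge that is constant on the two end segments, and is affine on the $k$th of the six inner segments with increment parallel to the $k$th basis vector. We call it the {\it standard interpolant}.

Fix a face $F,$ and let $\CV=\RM^4$ be the space of values at its corners. The standard interpolants depend linearly on these values, so they define a map $\Phi:\partial F\to\CV^*\otimes\RM.$ A {\it pattern} on $F$ is a continuous extension of $\Phi$ to $F,$ together with a partition of $F$ into finitely many convex polygons, not necessarily edge-to-edge, of the following two kinds.
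\begin{itemize}
\item On a {\it simple} polygon, $\Phi=\Phi_0+\ell\otimes S,$ where $\Phi_0$ is constant, $0\ne\ell\in\CV^*,$ and $S$ is an affine $\RM$-valued function. The polygon is {\it rigid} if $S$ is constant.
\item A {\it junction} is a square cut by a diagonal into two triangles. On each of them
\begin{equation}\label{junction}
\Phi=\Phi_0+s_1\,\ell_1\otimes\rho_1+s_2\,\ell_2\otimes\rho_2,
\end{equation}
where $s_1,s_2$ are the barycentric coordinates associated with the ends of the diagonal and $\ell_i\otimes\rho_i\ne0.$ The tensors may differ between the two triangles.
\end{itemize}
We require the junctions to be pairwise disjoint and to lie in the interior of $F.$ Each side of a junction, and each of the 32 segments of $\partial F,$ must lie in a single simple polygon. For the end segments of the edges, this polygon must be rigid.

The next two lemmas provide the material over each kind of polygon. They are proved in Appendices B and C.

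\begin{lemma}\label{lem:simple}
Let $\Delta\subset F$ be a convex polygon, $S:\Delta\to\RM$ an affine map, and $w=U[S].$ There is $\wt w\in w+H^1_0(\wh\Delta)$ such that $W(x,E)=\dist(E,\R\,e(\wt w)(x))^2$ is of type {\rm(W2)}, with $\kappa$ independent of $x,$ and
\[
\min_{\rho\in\RM,\ t\in\R}\|u-\rho-t\wt w\|^2_{H^1(\wh\Delta)}\lesssim{\mathfrak a}(u;\wh\Delta)\qquad\forall u\in H^1(\wh\Delta).
\]
\end{lemma}

\begin{lemma}\label{lem:pattern}
Every face has a pattern with the following property. For each junction $J$ there is a density $W$ of type {\rm(W3)} on $\wh J,$ with $\kappa$ independent of $x,$ such that $U[s_1\rho_1]$ and $U[s_2\rho_2]$ have zero energy over each of the two triangles, and
\begin{equation}\label{junctionest}
\|u\|^2_{L^2(\wh J)}\lesssim{\mathfrak a}(u;\wh J)+\|u\|^2_{L^2(\partial\wh J)}\qquad\forall u\in H^1(\wh J).
\end{equation}
\end{lemma}

\subsection{Proof of the uniform inequality}

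We now prove Proposition \ref{prop:main}.

{\it Step 1: the density and the spaces $V(\theta).$} Take the patterns of Lemma \ref{lem:pattern}. Define $W$ by that lemma over the junctions, by (W1) over the rigid polygons, and by Lemma \ref{lem:simple} over the other simple polygons. There are finitely many polygons per period, so $W$ is extremal.

Let $V_F$ be the finite-dimensional space of continuous maps $R:F\to\RM$ that have the form
\[
\rho+tS\quad\mbox{on simple polygons},\qquad\rho+t_1s_1\rho_1+t_2s_2\rho_2\quad\mbox{on triangles of junctions}.
\]
Here $\rho\in\RM$ and the scalars $t,t_1,t_2$ may change from one piece to another. For $R\in V_F,$ let $\wt U[R]$ be obtained from $U[R]$ by adding $t(\wt w-w)$ over each simple polygon that is not rigid. This field belongs to $H^1(\wh F)$ and has zero energy. It agrees with $U[R]$ over the sides of all polygons, so the map $R\mapsto\wt U[R]$ is injective by (\ref{trace}).

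On an edge of $F,$ any $R\in V_F$ is constant on the end segments, and its increments on the inner segments are parallel to the corresponding basis vectors. It is therefore the standard interpolant of its corner values. Also, for $\alpha\in\CV$ the map $\Phi(\cdot)\alpha$ lies in $V_F$ and has corner values $\alpha.$ Hence
\[
V_F=\Phi\,\CV\oplus V_F^0,
\]
where the elements of $V_F^0$ vanish on $\partial F.$

We complexify these spaces. Let $V(\theta)$ consist of the fields $\wt U[R],$ where $R$ is continuous on $\Sigma,$ lies in $V_F$ on every face, and satisfies
\begin{equation}\label{quasi}
R(y+z)(x+z)=\exp(2\pi{\rm i}\theta\cdot z)\,R(y)(x),\qquad z\in\Z^3 .
\end{equation}
Such an $R$ is determined by $R(0)$ and by its components in $V_F^0$ for three faces, and these data are arbitrary. So $N=\dim V(\theta)$ does not depend on $\theta.$ The inequality in (\ref{mech}) follows from the equivalence of norms on the three fixed spaces $\wt U[V_F].$

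{\it Step 2: an estimate for one face.} Let $u\in H^1(\wh F)$ and $\varepsilon={\mathfrak a}(u;\wh F)^{1/2}.$ We claim that there is $R_F\in V_F$ with
\begin{equation}\label{oneface}
\|u-\wt U[R_F]\|_{L^2(\wh F)}+\sum_{\Delta\ {\rm simple}}\|u-\wt U[R_F]\|_{H^1(\wh\Delta)}\lesssim\varepsilon .
\end{equation}
By Lemma \ref{lem:simple}, or by Korn's inequality in the rigid case, each simple $\Delta$ carries a map $R_\Delta=\rho+tS$ with $\|u-\wt U[R_\Delta]\|_{H^1(\wh\Delta)}\lesssim\varepsilon.$ If $\Delta$ and $\Delta'$ share a segment $I,$ the trace inequality on $\wh I$ and (\ref{trace}) show that $|R_\Delta-R_{\Delta'}|\lesssim\varepsilon$ on $I.$ These mismatches are a linear function of the collection $(R_\Delta),$ which lies in a finite-dimensional space. We can therefore change the collection by $O(\varepsilon)$ so that they all vanish.

The new collection defines a continuous map on the union of the simple polygons, since the simple polygons around any point are linked by common segments. A side of a junction lies in a single simple polygon. So the map is affine on that side, and by (\ref{junction}) its increment is parallel to the corresponding $\rho_i.$ Affine interpolation on the triangles of the junctions thus extends it to an element $R_F$ of $V_F.$

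The field $u-\wt U[R_F]$ has the same energy as $u,$ and is $O(\varepsilon)$ in $H^1$ over the simple polygons. Its trace on each $\partial\wh J$ is then $O(\varepsilon)$ in $L^2,$ and (\ref{junctionest}) completes the proof of (\ref{oneface}).

{\it Step 3: matching the faces.} Let $u\in H^1_\theta$ and $\varepsilon={\mathfrak a}(u;Q)^{1/2}.$ Choose $R_F$ as in Step 2 on three faces, and define it on the others by (\ref{quasi}). Then (\ref{oneface}) holds for all faces.

Suppose that two faces $F,F'$ of one cube share an edge that ends at the origin. The cones over the rigid polygons containing its end segment share a triangle. On that triangle $u$ is $O(\varepsilon)$-close to both $R_F(0)$ and $R_{F'}(0),$ so these rigid motions differ by $O(\varepsilon).$ Such pairs link all twelve faces at the origin, and hence all twelve values $R_F(0)$ agree up to $O(\varepsilon).$

Select one of these values, and define values at all lattice points by (\ref{quasi}). Adding to each $R_F$ a term $\Phi(\cdot)\alpha$ with $|\alpha|\lesssim\varepsilon,$ we give it these corner values. The corrected maps agree on the edges, because they are standard interpolants there. They define $v\in V(\theta)$ with $\|u-v\|_{L^2(Q)}\lesssim\varepsilon.$ None of the constants depends on $\theta,$ and the proposition is proved.

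\section{Implications for band-gap materials}

Both theorems hold for arbitrary pairs of materials. Give the components fixed positive densities and the stiffness tensors $A_1$ and $\delta A_0,$ where $A_0,A_1$ are fixed and positive definite. By the min-max principle, this changes each $\lambda_k(\theta)$ by a factor that is bounded above and below independently of $\delta$ and of the geometry.

The frequency is $\sqrt\lambda,$ and the wave speeds of the components have a ratio of order $\delta^{-1/2}.$ Thus two elastic materials of comparable density can stop all waves in a frequency range whose endpoints have a ratio comparable to that of their wave speeds. For scalar waves, only the square root of this ratio can be reached.

In the scaling of \cite{CCG} the period is $\varepsilon$ and $\delta=\varepsilon^2.$ The composites of Theorem \ref{thm:elastic} then have $N$ bands in a fixed interval $[0,C],$ and no other spectrum below $c\varepsilon^{-2}.$ In a scalar medium, a gap that starts in $[0,C]$ ends at $O(\varepsilon^{-1}).$

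We have not optimised the constants. The microstructure in Lemma \ref{lem:real} depends on $\delta,$ and we give no estimate of its finest scale. Planar elasticity is left open, since both the finite energy of the point singularities of $U[R]$ and the proof of Lemma \ref{lem:simple} require three dimensions.

\appendix

\section{Realisation by two components}

Here we prove Lemma \ref{lem:real}. We use the following facts about $H$-convergence of elasticity tensors satisfying (\ref{contrast}), see \cite[Chapter 1]{Al}. It is metrisable, local, independent of the boundary conditions, and implied by convergence almost everywhere. For periodic $A,$ the tensors $A(x/h)$ $H$-converge as $h\to0$ to the constant tensor whose energy at $E$ is the minimum, over periodic $v,$ of the mean value of $A(E+e(v)):(E+e(v)).$

If $\Z^3$-periodic tensors $H$-converge, then each $\lambda_k(\theta)$ converges uniformly in $\theta.$ Indeed, for fixed $\theta$ the resolvents are self-adjoint, converge strongly, and are uniformly bounded as maps into $H^1_\theta.$ Hence they converge in norm. Multiplying test functions by $\exp(2\pi{\rm i}(\theta'-\theta)\cdot x)$ shows that $\sqrt{\lambda_k}$ is $2\pi$-Lipschitz in $\theta,$ which gives uniformity.

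Let ${\mathcal G}$ be the set of energies of constant $H$-limits of two-component media. It suffices to prove the following claim:
\begin{quote}
For each form $W$ of type (W1)--(W3), some element of ${\mathcal G}$ is comparable to $W(E)+\delta|E|^2,$ with constants depending on $\kappa$ only.
\end{quote}
Indeed, finitely many such forms approximate all the others to within $\delta|E|^2/2.$ The claim then gives a measurable periodic field with finitely many values in ${\mathcal G}$ that is comparable to $W(x,E)+\delta|E|^2.$ This field is an almost everywhere limit of ${\mathcal G}$-valued fields that are constant on dyadic cubes. It is therefore an $H$-limit of $\Z^3$-periodic two-component media, and the lemma follows.

The claim is trivial for (W1). Next, let $\tau_1,\dots,\tau_m$ be pairwise non-parallel unit vectors with rational directions. For generic points $x_j,$ the closed curves $x_j+\R\tau_j$ in $\R^3/\Z^3$ are disjoint. Let the stiff component consist of cylinders around them, so thin that the cylinders of twice the radius are embedded and disjoint. The homogenised energy satisfies
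\begin{equation}\label{fibres}
W_{\rm hom}(E)\asymp\sum_j|\tau_j\cdot E\tau_j|^2+\delta|E|^2 .
\end{equation}
The lower bound follows from Jensen's inequality, since $e(v)$ has zero mean and $\tau_j\cdot e(v)\tau_j$ has zero mean on every line with direction $\tau_j.$ For the upper bound, put
\[
E_j=E-(\tau_j\cdot E\tau_j)\,\tau_j\otimes\tau_j,\qquad B_j=E_j-(E_j\tau_j)\otimes\tau_j+\tau_j\otimes(E_j\tau_j).
\]
As $B_j\tau_j=0,$ the field $v=-B_j(x-x_j)$ is well defined on the $j$th doubled cylinder, and $E+e(v)=(\tau_j\cdot E\tau_j)\,\tau_j\otimes\tau_j$ there. Cutting $v$ off in the soft component costs $O(\delta|E|^2).$

If the geometry is transformed by a matrix $M,$ the substitution $v\mapsto M^{-\top}v(M^{-1}\cdot)$ shows that the new homogenised energy is comparable to $W_{\rm hom}(M^\top EM).$ The constants depend only on $|M|$ and $|M^{-1}|.$ Up to such transformations, with norms controlled by $\kappa,$ only four forms have to be considered.

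For (W3) we use (\ref{fibres}) with the directions $e_1,e_2,e_3,$ adding $(1,1,1)$ if there are four vectors. For (W2) with $E_0={\rm diag}(1,1,-1)$ we use the directions $(\pm1,0,1),$ $(0,\pm1,1),$ $(3,4,5).$ The sum in (\ref{fibres}) then vanishes exactly on $\R E_0.$

Finally, let $E_0=I.$ Write $a\odot b=(a\otimes b+b\otimes a)/2.$ The matrices $E_\pm=I\pm4\,e_2\odot e_1$ are invertible and indefinite, so they are already covered. Laminating the two corresponding materials in equal proportions, with normal $e_1,$ gives an element of ${\mathcal G}$ comparable to
\[
\min_{a\in\R^3}\sum_\pm\Bigl(\dist(E\pm a\odot e_1,\R E_\pm)^2+\delta|E\pm a\odot e_1|^2\Bigr).
\]
For $\delta=0$ this quadratic form vanishes only if $E\pm a\odot e_1=t_\pm E_\pm.$ The $(3,3)$ entries then give $t_+=t_-,$ so $E\in\R I.$ Hence the expression is $\gtrsim\dist(E,\R I)^2+\delta|E|^2.$ The choice $a=\frac43({\rm tr}\,E)\,e_2$ gives the opposite bound, and the claim is proved.

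\section{A Korn-type inequality with one soft mode}

Here we prove Lemma \ref{lem:simple}. We perturb $w$ on scales that shrink towards the boundary, a device known from examples of non-unique continuation \cite{Mi}.

Let $\Omega$ be the interior of $\wh\Delta.$ It is a polyhedron, star-shaped with respect to a small ball about the centroid $x_0$ of $\Delta.$ Put $d(x)=\dist(x,\partial\Omega)$ and $r(x)=\dist(x,\{p_+,p_-\}).$ Then $d\le r$ and $|\nabla w|\lesssim r^{-1}.$

\subsection{Choice of the perturbation}

Subdividing the Whitney cubes of $\Omega,$ we obtain a locally finite triangulation whose tetrahedra $T$ have diameter $h_T\asymp\dist(T,\partial\Omega).$ Let $\omega_T$ be the union of $T$ and its four face neighbours. The subdivision can be made so that these configurations have finitely many shapes up to translation and dilation. Let $x_T$ be the centroid of $T$ and $r_T=r(x_T),$ so that $r\asymp r_T$ on $\omega_T.$

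Let $\wt w$ be affine on each tetrahedron, with the values
\[
\wt w(q)=w(q)+\frac{d(q)}{r(q)}\,\xi_q,\qquad\xi_q\in[0,1]^3,
\]
at the vertices $q.$ Then $|\nabla\wt w|+|\wt w-w|/d\lesssim r^{-1}\in L^2(\Omega),$ so $\wt w-w\in H^1_0(\Omega).$

Write $E=e(\wt w),$ with value $E_T$ on $T.$ Across a face of $T$ with unit normal $n,$ the gradient of $\wt w$ jumps by some $b\otimes n.$ We claim that the $\xi_q$ can be chosen so that, for all tetrahedra and all their faces,
\begin{equation}\label{generic}
r_T^3\,|\det E_T|\gtrsim1,\qquad r_T^3\,\bigl|(n\times b)\cdot E_T(n\times b)\bigr|\gtrsim1 .
\end{equation}
Each expression is the modulus of a cubic polynomial in at most 15 components of the $\xi_q.$ Up to bounded rescalings of the variables, its homogeneous cubic part belongs to a finite list. That part is non-zero, since $E_T$ and $b$ can be prescribed freely by real nodal values. So every polynomial has a coefficient whose modulus is bounded below. Also, each variable occurs in boundedly many polynomials.

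A polynomial of degree at most three in one variable, whose largest coefficient has modulus $K,$ is at least $\gamma K$ in modulus outside a subset of $[0,1]$ of measure $O(\gamma^{1/3}).$ Fix a small $\gamma$ and assign the variables one at a time. At each step we can choose a value that multiplies the largest coefficient of every affected polynomial by at least $\gamma.$ Each polynomial is affected at most 15 times, and (\ref{generic}) follows. In particular, $W$ is of type (W2).

\subsection{The local estimate}

We show that, uniformly in $T,$
\begin{equation}\label{local}
\min_{t\in\R}\|e(u)-tE\|_{L^2(\omega_T)}\lesssim D_T:={\mathfrak a}(u;\omega_T)^{1/2}.
\end{equation}

Suppose first that $e(u)=fE$ on $\omega_T$ for a scalar function $f.$ On each tetrahedron, the Saint-Venant equations for $H=\nabla^2f$ read
\[
H_{kl}E_{ij}+H_{ij}E_{kl}-H_{jl}E_{ik}-H_{ik}E_{jl}=0 .
\]
Contracting with $(E^{-1})_{kl}$ gives $H+(E^{-1}\!:\!H)E=0,$ and hence $H=0.$ So $f$ is affine and $u$ is quadratic on each tetrahedron.

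Consider a face of $T.$ The tangential parts of $e(u)$ and of $E$ are continuous across it, and the latter is non-zero by (\ref{generic}). Thus $f$ is continuous. For a tangential vector $s,$ the quantity $\partial_s^2(u\cdot n)=2\partial_s(s\cdot e(u)n)-\partial_n(s\cdot e(u)s)$ is also continuous. Therefore
\[
(b\cdot s)\,\partial_sf=[\partial_nf]\;s\cdot E_Ts,
\]
where $[\,\cdot\,]$ denotes the jump. Taking $s=n\times b$ gives $[\partial_nf]=0.$ Since $n\times b\ne0,$ it follows that the tangential gradient of $f$ vanishes. This holds on all four faces of $T,$ so $f$ is constant on $\omega_T.$

Now we use Smith's inequality \cite{Sm}. If $L$ is a homogeneous first-order operator with constant coefficients whose symbol is injective at all non-zero complex frequencies, then $\|u\|_{H^1}\lesssim\|Lu\|_{L^2}+\|u\|_{L^2}$ on bounded Lipschitz domains. This applies to the projection of $e(u)$ orthogonal to an invertible matrix, because $a\odot\xi$ has rank at most two.

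Suppose that (\ref{local}) fails. After rescaling, we obtain a fixed configuration $\omega,$ strains $E^{(k)}$ converging to a limit $E$ that satisfies (\ref{generic}), and fields $u_k$ with
\[
\|e(u_k)\|_{L^2(\omega)}=1,\qquad e(u_k)\perp E^{(k)}\ \mbox{ in }L^2(\omega),\qquad\|\dist(e(u_k),\R E^{(k)})\|_{L^2(\omega)}\to0 .
\]
By Korn's inequality we may assume that $u_k$ is bounded in $H^1.$ By Smith's inequality for $E,$ a subsequence converges strongly in $H^1$ on each tetrahedron. The limit strain is a constant multiple of $E,$ is orthogonal to $E,$ and has norm one. This contradiction proves (\ref{local}).

\subsection{Summation over the triangulation}

The remaining step is a weighted Poincar\'e inequality, in the spirit of \cite{BS}. Let $t_T$ be the minimiser in (\ref{local}), and let $m_T=h_T^3/r_T^2\asymp\|E\|^2_{L^2(T)}.$ For face neighbours, $m_T^{1/2}|t_T-t_{T'}|\lesssim D_T+D_{T'}.$

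Fix $T_0\ni x_0,$ and let ${\mathcal P}(T)$ be the set of closed tetrahedra that meet the segment $[x_T,x_0].$ It connects $T$ to $T_0$ through faces. On this segment $d(x)\gtrsim h_T+|x-x_T|.$ Hence every $K\in{\mathcal P}(T)$ has $h_K\gtrsim h_T$ and $T\subset B(x_K,Ch_K),$ and ${\mathcal P}(T)$ has boundedly many elements of each dyadic size. The Cauchy--Schwarz inequality gives
\[
|t_T-t_{T_0}|^2\lesssim\sum_{K\in{\mathcal P}(T)}\Bigl(\frac{h_K}{h_T}\Bigr)^{1/4}\frac{D_K^2}{m_K},
\]
and therefore
\[
\sum_Tm_T|t_T-t_{T_0}|^2\lesssim\sum_K\frac{D_K^2}{m_K}\,h_K^{1/4}\int_{\Omega\cap B(x_K,Ch_K)}d^{-1/4}r^{-2}\dd x .
\]
Over the last domain, $\int d^{-7/8}\lesssim h_K^{3-7/8}$ and $\int r^{-14/5}\lesssim h_K^3r_K^{-14/5}.$ By H\"older's inequality with exponents $7/2$ and $7/5,$ the integral is $\lesssim h_K^{-1/4}m_K.$ So the right-hand side is $\lesssim\sum_KD_K^2\lesssim{\mathfrak a}(u;\Omega).$ Combining this with (\ref{local}), we obtain
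\[
\|e(u-t_{T_0}\wt w)\|^2_{L^2(\Omega)}\lesssim{\mathfrak a}(u;\Omega).
\]
Korn's inequality on $\Omega$ completes the proof.

\section{Patterns and junctions}

Here we prove Lemma \ref{lem:pattern}. Let $n_F$ be a normal to $F.$ Call $\rho\in\RM$ {\it admissible} if $\rho(p_+)\ne0,$ $\rho(p_-)\ne0,$ and $\rho\times n_F$ does not vanish identically on $F.$ This excludes three proper subspaces of $\RM.$

\subsection{Filling the face}

Divide $F$ into $8\times8$ equal squares. On those that touch $\partial F,$ extend $\Phi$ as a constant in the inward direction. These squares are simple, and the four corner squares are rigid. On the boundary of the remaining inner square, $\Phi$ traces a closed polygon in $\CV^*\otimes\RM$ whose steps have the form $\ell\otimes\rho.$

This polygon can be contracted across finitely many triangles, each parallel either to a space $\ell\otimes\RM$ or to a space $\CV^*\otimes\rho$ with $\rho$ admissible. To see this, take a basis of $\RM$ whose elements and their pairwise sums are admissible. Triangles of the first kind split each step into steps $\ell\otimes\rho$ with $\rho$ in this basis. Now omit the sign $\otimes$ and expand the step $(\ell+\ell')(\rho'+\rho)$ in the two possible orders. This gives a homotopy, across triangles of the two kinds, between the sequences
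\[
\ell\rho',\ \ell\rho,\ \ell'\rho',\ \ell'\rho\qquad\mbox{and}\qquad\ell\rho',\ \ell'\rho',\ \ell\rho,\ \ell'\rho .
\]
So the consecutive steps $\ell\rho$ and $\ell'\rho'$ can be interchanged. Collect the steps that belong to each basis vector. They sum to zero, and are contracted across triangles of the second kind.

By relative simplicial approximation, $\Phi$ extends to the inner square so that it maps each triangle of some triangulation affinely into one of these triangles. A triangle $\Delta$ of this triangulation is simple unless its vertex values are, up to a constant,
\begin{equation}\label{kirchhoff}
0,\qquad\ell\otimes\rho,\qquad(\ell+\ell')\otimes\rho,
\end{equation}
with $\ell,\ell'$ independent and $\rho$ admissible. We now redefine $\Phi$ inside each such $\Delta.$

Let $b\in\R^3\subset\RM$ be a translation, to be chosen below. Put $\varphi(s)=\min\{\max\{s,0\},1\},$ and define on $[-4,4]^2$
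\begin{gather*}
\beta(y)=\min\{\varphi(y_1),\,\varphi(3-y_1),\,\varphi(y_2+2),\,\varphi(3-y_2)\},\\
\Phi_*(y)=\bigl(\varphi(y_2)\,\ell+\min\{\varphi(y_1),\varphi(y_2)\}\,\ell'\bigr)\otimes\rho+\beta(y)\,\ell'\otimes b .
\end{gather*}
For $y_2\le0$ and for $y_2\ge1,$ the map $\Phi_*$ varies only in $\ell'\otimes\RM.$ In the strip $0\le y_2\le1$ it is given by
\[
\Phi_*=\begin{cases}
y_2\,\ell\otimes\rho,&y_1\le0,\\
y_2\,\ell\otimes\rho+y_1\,\ell'\otimes(\rho+b),&0\le y_1\le y_2,\\
y_2\,(\ell+\ell')\otimes\rho+\min\{\varphi(y_1),\varphi(3-y_1)\}\,\ell'\otimes b,&y_2\le y_1 .
\end{cases}
\]
Thus $[0,1]^2$ and $[2,3]\times[0,1]$ are junctions, and the rest splits into simple polygons. The unit squares adjacent to the junctions can be taken among these polygons. In each triangle of a junction, the pair $\{\rho_1,\rho_2\}$ is $\{\rho,\rho+b\}$ or $\{\rho,b\}.$ In particular, $\rho_1\times\rho_2=\pm\rho\times b.$

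On the boundary of $[-4,4]^2,$ the map $\Phi_*$ runs once around the triangle (\ref{kirchhoff}). Place a small similar copy of this square around an interior point $y_*$ of $\Delta,$ reflected if necessary so that the orientations agree. Fill the annulus between the copy and $\partial\Delta$ by a piecewise affine homotopy within the boundary of the triangle (\ref{kirchhoff}). Each of its pieces is mapped into one side, and so is simple. We have now constructed a pattern.

It remains to position the copies. Write $v_\pm=y_*-p_\pm$ and $\sigma=\rho(y_*)\times b.$ We choose successively the point $y_*,$ the vector $b,$ and the directions $e',e''$ of the sides of the copy, so that
\begin{gather}
v_+\times v_-\ne0,\qquad\rho(y_*)\cdot v_\pm\ne0,\qquad\rho(y_*)\times n_F\ne0;\label{g1}\\
b\cdot v_\pm\ne0,\quad(\rho(y_*)+b)\cdot v_\pm\ne0,\quad\sigma\cdot n_F\ne0,\quad\sigma\cdot(v_+\times v_-)\ne0;\label{g2}\\
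\sigma\cdot(v_\pm\times e')\ne0,\qquad\sigma\cdot(v_\pm\times e'')\ne0.\label{g3}
\end{gather}
Condition (\ref{g1}) holds for generic $y_*$ by admissibility, since $\rho(y_*)\cdot v_\pm=\rho(p_\pm)\cdot v_\pm.$ Given (\ref{g1}), condition (\ref{g2}) excludes finitely many planes of vectors $b.$ Then $\sigma\times v_\pm$ is non-zero and not parallel to $n_F,$ so (\ref{g3}) excludes finitely many directions. The size of the copy is chosen last, small enough for the argument below, and is then fixed.

\subsection{The estimate on a junction}

The double cone $\wh J$ over a junction consists of four tetrahedra. Let $T$ be one of them, move its apex to the origin, and write $s_i$ for $s_i\circ\Pi.$ The faces of $T$ are its base, the diagonal face $\{s_1+s_2=1\},$ and the faces $\{s_1=0\}$ and $\{s_2=0\},$ which lie in $\partial\wh J.$ Define unit vectors by
\[
\tau_0\parallel x,\qquad\tau_1\parallel\rho_1\times\nabla s_2,\qquad\tau_2\parallel\rho_2\times\nabla s_1,\qquad\tau_3\parallel\rho_1\times\rho_2 .
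\]
The gradients $\nabla s_i$ are parallel to $x\times e'$ and $x\times e'',$ so these direction fields do not depend on the size of the copy. Their integral curves are straight lines, since the level sets of $s_i$ are planes and $\rho_i\cdot\tau$ is constant on lines with direction $\tau.$ Along such a line,
\begin{equation}\label{along}
\partial_{\tau_j}(u\cdot\tau_j)=\tau_j\cdot e(u)\tau_j .
\end{equation}

For a small copy, (\ref{g1}) and (\ref{g2}) give $|\rho_i(x)\cdot x|=|\rho_i(0)\cdot x|\asymp|x|$ on $T.$ As $\nabla s_1\times\nabla s_2$ is radial, it follows that $|\tau_i\cdot\nabla s_i|\asymp|\nabla s_i|$ for $i=1,2.$ Hence $\tau_0,\tau_1,\tau_2$ are uniformly independent on $T.$

By (\ref{g3}), $\tau_3\cdot\nabla s_i\ne0$ near $y_*.$ So $\tau_3$ lies in neither of the planes spanned by $\tau_0,\tau_1$ and by $\tau_0,\tau_2.$ It also follows that $\tau_1\cdot\rho_2\ne0$ and $\tau_2\cdot\rho_1\ne0,$ while the other products $\tau_j\cdot\rho_i$ with $j\ge1$ vanish. So $\tau_1,\tau_2,\tau_3$ are independent too. Thus any three of the four vectors are uniformly independent on a ball $B_*$ about $y_*,$ which does not depend on the size of the copy.

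We set $W=\sum_j|\tau_j\cdot E\tau_j|^2,$ including the term $j=3$ only in $B_*.$ This density is of type (W3). It vanishes on $e(U[s_i\rho_i])=\rho_i\odot\nabla s_i,$ because each $\tau_j$ is orthogonal to $\rho_i$ or to $\nabla s_i.$

To prove (\ref{junctionest}) we may take $u$ smooth. Call a function {\it controlled} on a set if its squared $L^2$-norm there is bounded by a constant times the right-hand side of (\ref{junctionest}).

{\it Step 1.} Fix a ball $B$ centred on the open segment from the apex to $y_*,$ such that the doubled ball lies in $B_*\setminus F.$ For a small copy, $T$ is a thin cone close to this segment. A line with direction $\tau_1,$ $\tau_2$ or $\tau_3$ through an interior point of $T\cap B$ then leaves $T,$ in both directions, within the doubled ball. At most one of the two exit points is on the diagonal face, so at least one lies on $\partial\wh J.$ Integrating (\ref{along}) from that point, we find that $u$ is controlled on $T\cap B.$

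{\it Step 2.} Every ray in $T$ crosses $B$ along a segment of length bounded below. Integrate (\ref{along}) along the rays, using near the apex the Hardy inequality
\[
\int_0^1g^2r^2\dd r\lesssim g(1)^2+\int_0^1(g')^2r^4\dd r .
\]
This shows that $u\cdot\tau_0$ is controlled on $T$ and on its base. Applying this to all four tetrahedra, we find that $u(y)\cdot(y-p_\pm)$ are controlled on $J.$

{\it Step 3.} The field $\tau_3$ is the same in all four tetrahedra. Near $y_*$ it is transversal to $F$ and not parallel to $v_+,$ by (\ref{g2}). For a small copy, the line with this direction through a point of $J$ therefore reaches $\partial\wh J$ within $B_*.$ Hence $u\cdot\tau_3$ is controlled on $J.$ Since $\sigma,v_+,v_-$ are independent, the whole trace of $u$ is controlled on $J.$

{\it Step 4.} On $T$ consider the vector field
\[
X=\frac{\rho_1\times\nabla s_2}{\rho_1(0)\cdot(\nabla s_2\times\nabla s_1)} .
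\]
It is parallel to $\tau_1,$ and satisfies $X\cdot\nabla s_1=1$ and $X\cdot\nabla s_2=0.$ It is a sum of smooth homogeneous fields of degrees one and two, and hence is Lipschitz on $T.$ Put $g=u\cdot\tau_1$ and integrate ${\rm div}\bigl(\exp(-Ks_1)g^2X\bigr)$ over $T,$ with $K\ge2+\sup|{\rm div}X|.$ The flux through $\{s_2=0\}$ is zero, and the outward flux through the diagonal face is non-negative. Therefore
\[
\int_Tg^2\lesssim\int_T|X\cdot\nabla g|^2+\int_{\{s_1=0\}}g^2+\int_{T\cap F}g^2 .
\]
By (\ref{along}) and Step 3, $u\cdot\tau_1$ is controlled on $T.$ The same argument applies to $u\cdot\tau_2.$ Together with Step 2, this shows that $u$ is controlled on $T,$ which proves (\ref{junctionest}).

\end{document}
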